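# Ten Steps to a Uniform Decoupling Theorem for the MSSM

Claude

*Autonomous unpublished manuscript*

**Abstract**

Explicit bounds are proved on the one-loop contributions of superpartners to $S$, $T$ and $U$. They hold to all orders in the Higgs vacuum expectation value, for arbitrary mass hierarchies, flavor mixing and CP phases. If the electroweak vacuum is stable at tree level, the corrections fall as the inverse square of the lightest superpartner mass, uniformly over the parameter space of the minimal supersymmetric Standard Model (MSSM). For top squarks, the best possible constant in the bound on $T$ is obtained. For charginos and neutralinos, the leading constants in the upper bounds on $S$ and $T$ are within a factor of two of the best possible. The problems left open are briefly listed.

## 1. Introduction

One of Haber's ten arguments for supersymmetry [1] is that it hides easily from precision electroweak measurements. He reported that the oblique corrections [2] are negligible once the superpartners are heavier than about 150 GeV. That conclusion rested on evaluating the one-loop formulae at selected parameter values [3]. Here I ask how large the corrections can be *anywhere* in parameter space, given only the mass $m$ of the lightest superpartner.

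Much has been learned since 1993, and it is of three kinds.

- There are numerical fits and scans [4], most recently for future $Z$ factories [5].
- There are expansions in inverse masses. These include the formulae of Marandella, Schappacher and Strumia [6], the sfermion effective theories [7] and the complete one-loop matching of the general MSSM [8]. They stop at dimension six. Dispersion relations fix the signs of some dimension-six coefficients [9].
- Dobado, Herrero and Peñaranda [10] proved decoupling asymptotically, assuming that the differences of squared masses are much smaller than their sums.

None of these gives an inequality valid at finite $m$ for every spectrum, and I know of no earlier one. Such an inequality is needed if a measured deviation is to imply an upper limit on a superpartner mass.

Section 2 obtains these inequalities in ten steps. The sharp top squark bound is in section 2.5, the role of vacuum stability in section 2.6, and the chargino and neutralino bounds in sections 2.8 and 2.9. Section 3 lists what I have not achieved. Throughout, R-parity is conserved, the masses are tree-level masses, and only one-loop diagrams of superpartners are considered.

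## 2. The First List: Ten Steps to Uniform Decoupling

Take $v=246$ GeV. The symbols $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ denote the operator, Hilbert–Schmidt and trace norms. In each sector $m$ is the smallest mass, $t=p^2$ is a Euclidean loop momentum squared, and $D=t+m^2$.

### 1. *The $\rho$ parameter is a difference of squares.*

For complex scalars, let $\mathcal M$ be the positive square root of the squared-mass matrix. For Weyl fermions with mass matrix $M$, double the space: put $\mathcal M=\begin{pmatrix}0&M^\dagger\\ M&0\end{pmatrix}$ and replace each generator $A$ by ${\rm diag}(A,-A^*)$. The eigenvalues $m_i$ of $\mathcal M$ then come with both signs.

Write $\bar z=1-z$, $\omega=zm_i^2+\bar zm_j^2$ and $\phi(y)=y\ln y-y$. The standard self-energies for scalars and for fermions are

$$\Pi_{AB}=\frac1{8\pi^2}\sum_{ij}A_{ij}B_{ji}\int_0^1\!dz\,\Big[\tfrac12\phi(m_i^2)+\tfrac12\phi(m_j^2)-\phi(\omega-z\bar zq^2)\Big],$$

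$$\Pi_{AB}=\frac1{16\pi^2}\sum_{ij}A_{ij}B_{ji}\int_0^1\!dz\,\big[2z\bar zq^2-\omega+m_im_j\big]\ln(\omega-z\bar zq^2).\tag{1}$$

With isospin generators $I_a$ and hypercharge $Y$, the definitions of ref. [2], all at $q^2=0$, are

$$S=-16\pi\Pi'_{3Y},\qquad \Delta\rho=\alpha T=\frac4{v^2}(\Pi_{11}-\Pi_{33}),\qquad U=16\pi(\Pi'_{11}-\Pi'_{33}).$$

For an operator $O$ that conserves electric charge, define

$$Q(O)=\|[I_1,O]\|_2^2-\|[I_3,O]\|_2^2=\tfrac12\sum_{j,k}\big[j(j+1)-3k^2\big]\,\|O_{jk}\|_2^2 .\tag{2}$$

Here $O_{jk}$ is the part of $O$ with isospin $j$ and third component $k$. The second form holds because charge conservation gives $\|[I_1,O]\|_2=\|[I_2,O]\|_2$. Components with $j=0$ or $\frac12$ do not contribute, so $Q(\mathcal M)=0$ for the MSSM fermions.

Let $R=(t+\mathcal M^2)^{-1}$. Then, for scalars and for fermions respectively,

$$\Delta\rho=\frac1{8\pi^2v^2}\int_0^\infty\! t^2Q(R)\,dt,\qquad \Delta\rho=\frac1{8\pi^2v^2}\int_0^\infty\! t\Big[Q(\mathcal MR)+\frac t2Q(R)\Big]dt .\tag{3}$$

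To check this, do the elementary integrals for each pair $(i,j)$. The scalar terms agree with eq. (1) exactly. The fermion terms, with a cutoff on $t$, agree up to a common multiple of $(m_i-m_j)^2$, which drops out because $Q(\mathcal M)=0$.

### 2. *$S$ and $U$ are controlled by mass differences.*

Differentiate eq. (1), and use $Y_{ij}=-(I_3)_{ij}$ for $m_i\ne m_j$. The result is

$$3\pi S=\sum_{ij}|(I_3)_{ij}|^2\chi_{ij}-{\rm Tr}\,(I_3Y\ln\mathcal M^2),$$

$$3\pi U=\sum_{ij}\big(|(I_1)_{ij}|^2-|(I_3)_{ij}|^2\big)\chi_{ij}+{\rm Tr}\big[(I_1^2-I_3^2)\ln\mathcal M^2\big].\tag{4}$$

Put $e^u=|m_i/m_j|$ and $r_i=(t+m_i^2)^{-1}$. Let $\langle\cdot\rangle$ be the average over $w=2z-1$ with weight $\frac34(1-w^2)$, so that $\langle w^2\rangle=\frac15$. The scalar and fermion kernels are

$$\chi^s=\tfrac12\big\langle\ln[1+(1-w^2)\sinh^2u]\big\rangle=\tfrac12\int_0^\infty t^3(r_i^2-r_j^2)^2dt,$$

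$$\chi^f-\chi^s=\frac12\Big\langle1\mp\frac{\cosh u}{1+(1-w^2)\sinh^2u}\Big\rangle=\frac34\int_0^\infty t^2(m_ir_i^2-m_jr_j^2)^2dt,\tag{5}$$

with the upper sign for $m_im_j>0$. They obey

$$0\le\chi^s\le\frac25\frac{(m_i-m_j)^2}{m^2},\qquad 0\le\chi^f\le\frac{11}{20}\frac{(m_i-m_j)^2}{m^2}.\tag{6}$$

Indeed, $\chi^s\le\frac25\sinh^2u$, and for equal signs $|\sinh u|\le|m_i-m_j|/m$. By Jensen's inequality, the fraction in eq. (5) averages to at least $\cosh u/(1+\frac45\sinh^2u)\ge1-\frac3{10}\sinh^2u$. This settles equal signs. For opposite signs,

$$\chi^f\le\tfrac25\sinh^2u+\tfrac12(1+\cosh u)\le\tfrac{11}{20}(1+\cosh u)^2,$$

and $1+\cosh u\le|m_i-m_j|/m$.

I also need a bound on the logarithms. Suppose that in some state $\mathcal M$ has mean $\pm a$, with $a\ge m$, and variance $V$. Then

$$\big|\,\text{mean of }\ln\mathcal M^2-\ln a^2\,\big|\le V/m^2.\tag{7}$$

This is the average of $|\ln(\lambda^2/a^2)-2(\lambda-a)/a|\le(\lambda-a)^2/m^2$, valid for $|\lambda|\ge m$. For $\lambda>0$ that is Taylor's theorem. For $\lambda=-sa$ it follows from $-s^{-2}\le2\ln s+2+2s\le(1+s)^2$ and $a/m\ge\max(1,1/s)$.

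### 3. *Large sfermion masses are not enough.*

Consider all the squarks or all the sleptons, with $N_c=3$ or 1. Use a basis in which the $W$ coupling is flavor diagonal, and let $P$ project on the doublets. For $f=u,d$, write

$$\mathcal M_f^2=\begin{pmatrix}L_f&X_f\\X_f^\dagger&B_f\end{pmatrix},\qquad G_f(t)=P(t+\mathcal M_f^2)^{-1}P .$$

Sneutrinos have no singlet block. The soft masses cancel in

$$\Delta\equiv L_u-L_d=m_um_u^\dagger-m_dm_d^\dagger+m_W^2\cos2\beta ,$$

where $m_u$ and $m_d$ are the fermion mass matrices. Only the doublet block of $R$ has a $j=1$ part, so eqs. (2)–(5) give

$$\Delta\rho=\frac{N_c}{16\pi^2v^2}\int_0^\infty\! t^2\|G_u-G_d\|_2^2\,dt,\qquad U=\frac{N_c}{12\pi}\int_0^\infty\! t^3\|G_u'-G_d'\|_2^2\,dt.\tag{8}$$

Both are non-negative. Positivity statements of this kind are old [11]; see also ref. [9].

Now take maximally mixed top squarks of masses $m$ and $2m$, and an unmixed bottom squark. As $m\to\infty$, $m^2(G_u-G_d)$ tends to a fixed nonzero function of $t/m^2$. Hence $\Delta\rho$ *grows* like $m^2/v^2$. This large-mixing regime is familiar [12], and it shows that some limit on the mixing is indispensable.

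The useful measure of mixing is the off-diagonal block of the square root:

$$a_f=P\mathcal M_fP\ge m,\qquad x_f=P\mathcal M_f(1-P),\qquad L_f=a_f^2+x_fx_f^\dagger .$$

For top squarks without flavor mixing, $|x_t|=m_t|X_t|/(m_{\tilde t_1}+m_{\tilde t_2})$, where $X_t=A_t-\mu^*\cot\beta$ is the usual mixing parameter.

### 4. *Arbitrary flavor mixing can be bounded.*

**Theorem 1.** *Let $\delta=\Delta-x_ux_u^\dagger+x_dx_d^\dagger$ and $\nu=\|x_ux_u^\dagger\|_2+\|x_dx_d^\dagger\|_2$, and let $Y_L$ be the hypercharge of the doublets. Then*

$$0\le\Delta\rho\le\frac{N_c\big(\|\delta\|_2+\sqrt{3/2}\,\nu\big)^2}{48\pi^2v^2m^2},\qquad 0\le U\le\frac{N_c\big(\|\delta\|_2/\sqrt5+\nu\big)^2}{12\pi m^4},$$

$$|S|\le\frac{N_c}{6\pi m^2}\Big[|Y_L|\,\|\delta\|_1+\big(|Y_L|+\tfrac25\big)\big(\|x_u\|_2^2+\|x_d\|_2^2\big)\Big].$$

*Proof.* Write ${\rm Im}\,O=(O-O^\dagger)/2i$. Then $G_f=p^{-1}{\rm Im}\,P(\mathcal M_f-ip)^{-1}P$, and block inversion gives

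$$G_f=(t+a_f^2)^{-1}+\frac{{\rm Im}\,J_f}p,\qquad J_f=(a_f-ip)^{-1}x_f(\mathcal M_f-ip)^{-1}x_f^\dagger(a_f-ip)^{-1}.$$

Each resolvent has norm at most $D^{-1/2}$. By Hölder's inequality,

$$\|J_f\|_2\le\|x_fx_f^\dagger\|_2D^{-3/2},\qquad \|\partial_pJ_f\|_2\le3\|x_fx_f^\dagger\|_2D^{-2}.$$

Since $a_u^2-a_d^2=\delta$, it follows that

$$\|G_u-G_d\|_2\le\frac{\|\delta\|_2}{D^2}+\frac{\nu}{pD^{3/2}},\qquad \|G_u'-G_d'\|_2\le\frac{2\|\delta\|_2}{D^3}+\frac{3\nu}{2tD^2}+\frac{\nu}{2p^3D^{3/2}}.$$

Insert these in eq. (8) and use Minkowski's inequality. In the bound on $U$, the coefficient of $\nu$ is $\sqrt{3/8}+\sqrt{1/8}<1$.

For $S$, eq. (6) bounds the first term of eq. (4) by

$$\frac{2\|[I_3,\mathcal M]\|_2^2}{5m^2}=\frac{\|x_u\|_2^2+\|x_d\|_2^2}{5m^2}$$

per color. The trace is $\frac12Y_L({\rm Tr}\,P\ln\mathcal M_u^2-{\rm Tr}\,P\ln\mathcal M_d^2)$. Apply eq. (7) to the eigenvectors of $a_f$, whose variances sum to $\|x_f\|_2^2$. Finally, linear interpolation gives $|{\rm Tr}\ln a_u^2-{\rm Tr}\ln a_d^2|\le\|\delta\|_1/m^2$. ∎

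### 5. *For one generation the optimal bound can be found.*

Now $\Delta$ and $x_f\ge0$ are numbers. Interchanging $u$ and $d$ if necessary, take $\Delta\ge0$. Define

$$\Phi(\Delta,x^2)=\max\big\{\Delta^2,\ (x^2-\Delta)^2+\tfrac35x^4\big\}.$$

This function does not decrease with $x^2$, and it equals $\Delta^2$ for $x^2\le\frac54\Delta$.

**Theorem 2.** *For all sfermion masses,*

$$\Delta\rho\le\frac{N_c}{48\pi^2v^2m^2}\Big[\sqrt{\Phi(\Delta+x_d^2,\,x_u^2)}+\sqrt{\tfrac35}\,x_d^2\Big]^2.\tag{9}$$

*The bound is sharp for $x_d=0$. Among spectra with $x_d=0$ and $x_u\le x_0$, the supremum of $m^2\Delta\rho$ is exactly $N_c\Phi(\Delta,x_0^2)/48\pi^2v^2$.*

*Proof.* Work in $L^2(t^2dt)$, with norm $|\cdot|$ and inner product $(\cdot,\cdot)$. Define

$$k_a=\frac1{(t+a^2)^2},\qquad h_b=\frac12\,\partial_b^2\frac1{t+b^2}=\frac{3b^2-t}{(t+b^2)^3}.$$

Then $|k_a|^2=1/3a^2$ and $|h_b|^2=1/5b^2$. A Feynman parameter gives

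$$(k_a,h_b)=6\int_0^1\!\frac{z\bar z(2z-1)\,dz}{za^2+\bar zb^2}=\Big\langle\frac{2w^2(b^2-a^2)}{(a^2+b^2)^2-w^2(b^2-a^2)^2}\Big\rangle .$$

This is non-positive for $b\le a$. The denominator is at least $4a^2b^2$, so for $b\ge a$ it is at most $\frac1{10}(a^{-2}-b^{-2})$. In either case,

$$(k_a,h_b)\le\tfrac1{10}\big(m^{-2}-b^{-2}\big)\qquad\text{for }a,b\ge m.\tag{10}$$

The function $G_f$ is the average of $(t+\lambda^2)^{-1}$ over a distribution of masses $\lambda\ge m$, with mean $a_f$ and variance $x_f^2$. By Taylor's theorem with integral remainder, $G_f-(t+a_f^2)^{-1}$ is $x_f^2$ times an average of $h_b$ over $b\ge m$. For $f=d$, its norm is therefore at most $x_d^2/\sqrt5\,m$.

Next, put $\Delta'=\Delta+x_d^2$ and $\gamma=a_d^2-a_u^2=x_u^2-\Delta'$. The difference $(t+a_u^2)^{-1}-(t+a_d^2)^{-1}$ is $\gamma$ times an average of $k_a$ over $a\ge m$. Hence $G_u-(t+a_d^2)^{-1}$ is an average of functions $\gamma k_a+x_u^2h_b$, and it suffices to bound each of them.

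If $\gamma\le0$, the triangle inequality gives

$$|\gamma k_a+x_u^2h_b|\le\frac{\Delta'-x_u^2}{\sqrt3\,m}+\frac{x_u^2}{\sqrt5\,m}\le\frac{\Delta'}{\sqrt3\,m}.$$

Otherwise $0<\gamma\le x_u^2$, and eq. (10) gives

$$|\gamma k_a+x_u^2h_b|^2\le\frac{\gamma^2}{3m^2}+\frac{x_u^4}{5b^2}+\frac{x_u^4}5\Big(\frac1{m^2}-\frac1{b^2}\Big)=\frac{\gamma^2+\frac35x_u^4}{3m^2}.$$

Together with eq. (8), this proves eq. (9).

For sharpness, let all the masses tend to infinity with fixed differences. Then $a/m$ and $b/m$ tend to 1, and $(k_m,h_m)=0$. The choices $x_u=0$ and $x_u=x_0$ attain the two entries of $\Phi$. ∎

The limiting values are the known dimension-six results for degenerate squarks [7]. The new statement is that no mass hierarchy, and no term of higher order in $v/m$, can exceed them.

### 6. *A stable vacuum limits the mixing.*

Limits on trilinear couplings from charge and color breaking minima are well known [13]. They include flavor-violating versions [14] and versions that leave the $D$-flat directions [15]. What is needed here is a limit on $x_f$ that contains no soft parameter.

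Multiply both Higgs vacuum values by $\kappa\ge1$, and turn on a vector $q$ of $n$ sfermions of one type and one color. The tree-level potential, measured from the electroweak vacuum, is

$$V=\tfrac18m_Z^2v^2\cos^22\beta\,(\kappa^2-1)^2+q^\dagger\begin{pmatrix}L+(\kappa^2-1)E_L&\kappa X\\\kappa X^\dagger&B+(\kappa^2-1)E_R\end{pmatrix}q+V_4(q).$$

Here $E_{L,R}$ are the usual $F$- and $D$-term squared masses. Choose positive $e$ and $\lambda$ with $E_{L,R}\le e$ and $V_4\le\lambda|q|^4$, and set

$$K=e+m_Zv\,|\cos2\beta|\sqrt{\lambda/2}.\tag{11}$$

The ratio $K/v^2$ can be bounded in terms of the gauge and Yukawa couplings alone.

**Theorem 3.** *If the electroweak vacuum is a global minimum of the tree-level potential, then $\|x\|_2^2\le(n-1)K$. Thus $\|x\|_2^2\le5K$ for general flavor mixing, and $x^2\le K$ for a generation that does not mix with the others.*

*Proof.* Suppose the matrix in $V$ has an eigenvalue $-\xi<0$. Along its eigenvector, the last two terms of $V$ can be made at most $-\xi^2/4\lambda$. So $V\ge0$ requires $\xi\le(K-e)(\kappa^2-1)$. Hence the matrix with diagonal blocks $L+K(\kappa^2-1)$ and $B+K(\kappa^2-1)$, and off-diagonal block $\kappa X$, is non-negative.

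Put $\kappa=|1+is|$ and rephase the doublets, so that $\kappa X$ becomes $(1+is)X$. This gives

$$\mathcal M^2+is\,[P,\mathcal M^2]+Ks^2\ge0\qquad\text{for all real }s.$$

A monic Hermitian matrix polynomial that is non-negative on the real line can be written as $F(s)^\dagger F(s)$, with $F$ a monic matrix polynomial [16]. So the left side equals $(Z+\sqrt Ks)^\dagger(Z+\sqrt Ks)$ for some matrix $Z$.

The constant term shows that $Z=\Omega\mathcal M$ with $\Omega$ unitary. In the mass basis, the linear term gives

$$i[P,\mathcal M]_{ij}=\sqrt K\,\frac{m_j\Omega_{ij}+m_i\Omega_{ji}^*}{m_i+m_j}.$$

The diagonal entries on the left vanish. Convexity of the squared modulus then yields

$$\|x\|_2^2=\tfrac12\|[P,\mathcal M]\|_2^2\le K\sum_{i\ne j}|\Omega_{ij}|^2\frac{m_j}{m_i+m_j}\le K\sum_i\Big(1-\frac{m_i}{\sum_lm_l}\Big)=(n-1)K.$$

∎

### 7. *The third generation obeys a bound with no free parameter.*

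Neglect generation mixing and assume a stable vacuum. Take $m_t=173$, $m_b\le5$, $m_W=80.4$ and $m_Z=91.2$ GeV, with $\alpha^{-1}=128$. Assume $\tan\beta\ge1$, $y_b\le1$ and $g_3^2\le\frac32$.

On the unit sphere, the Yukawa and color parts of $V_4$ are $\frac14y^2(1-\zeta^2)+\frac16g_3^2\zeta^2$, where $\zeta=|q_L|^2-|q_R|^2$. The electroweak part is at most $g^2/8+g'^2/72<0.056$. Also $y_t^2\cos^22\beta\le2m_t^2/v^2<1$. We may therefore take

$$\lambda_t\cos^22\beta=\lambda_b=0.306,\qquad e_t=m_t^2,\qquad e_b=m_b^2+m_Z^2\big(\tfrac12-\tfrac13\sin^2\theta_W\big)|\cos2\beta|.$$

In units of $m_t^2$, Theorem 3 gives

$$x_t^2\le1.294,\qquad x_b^2\le0.413,\qquad 0.783\le\Delta\le1,\qquad \Delta+x_b^2\le1.196 .$$

Theorem 2 now gives

$$0\le\Delta\rho_{\tilde t,\tilde b}\le\frac{C\,m_t^4}{16\pi^2v^2m^2},\qquad C=\begin{cases}1.27&\text{without bottom squark mixing},\\2.3&\text{in general}.\end{cases}\tag{12}$$

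Equivalently, $T\le(124\ {\rm GeV}/m)^2$ and $T\le(167\ {\rm GeV}/m)^2$ in the two cases. A heavy unmixed doublet with $\tan\beta\to1$ already gives $C\simeq1$. A contribution $T\ge0.01$ from this sector thus requires a squark lighter than 1.7 TeV, whatever the other parameters may be.

### 8. *Charginos and neutralinos need no extra assumption: the bound on $T$.*

Choose $\mu>0$, with $M_1$ and $M_2$ complex. Write $t_W=\tan\theta_W$, $\tau=t_W^2<\frac13$ and $\epsilon=m_W^2/m^2$.

**Theorem 4.** *For all $M_1$, $M_2$, $\mu$ and $\tan\beta$,*

$$-\frac{m_Z^4}{16\pi^2v^2m^2}\le\Delta\rho\le\frac{m_W^4}{8\pi^2v^2m^2}\Big[(1+\epsilon)^2+\frac43\tau\Big].\tag{13}$$

*Proof.* One neutral higgsino combination is annihilated by the gaugino–higgsino mixing block, so $\mu\ge m$. Let $G=(\mathcal M-ip)^{-1}$, for which $\|G\|\le D^{-1/2}$. The bracket in eq. (3) is $Q({\rm Re}\,G)+\frac12Q({\rm Im}\,G)$.

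*Blocks of the propagator.* In the doubled space, every block is a $2\times2$ matrix. The gaugino masses are $\mathbf M_a=\begin{pmatrix}0&M_a^*\\M_a&0\end{pmatrix}$. The higgsinos form two doublets, with $Y=\pm\frac12$ and free propagator $g_0=(\mu\sigma_1-ip)^{-1}$. Define

$$y_+=m_W\begin{pmatrix}0&\sin\beta\\\cos\beta&0\end{pmatrix},\qquad y_-=y_+^T.$$

Up to sign conventions, the charged member of each doublet couples to the charged wino through $\sqrt2y_\pm$. The neutral member couples to $\widetilde W^3-t_W\widetilde B$ through $-y_\pm$. With $s=\sin2\beta$ and $c=\cos2\beta$,

$$2y_\pm^\dagger g_0y_\pm=\Sigma\pm A,\qquad \Sigma=\frac{m_W^2(\mu s\,\sigma_1+ip)}{t+\mu^2},\qquad A=\frac{ip\,m_W^2c\,\sigma_3}{t+\mu^2}.$$

Put $\eta=m_W^2/D$. Then $\|A\|^2\le\eta^2c^2t$ and $\|\Sigma\|^2\le\eta^2(c^2t+s^2D)\le\eta^2D$.

Let $W=\mathbf M_2-ip-\Sigma$. The charged and neutral gaugino blocks of $G$ are

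$$C_\pm=(W\mp A)^{-1},\qquad \begin{pmatrix}N_{33}&N_{3B}\\N_{B3}&N_{BB}\end{pmatrix}=\begin{pmatrix}W&t_W\Sigma\\t_W\Sigma&\mathbf M_1-ip-\tau\Sigma\end{pmatrix}^{-1}.$$

An index $Z$ will mean the combination $(3)-t_W(B)$.

Pauli algebra shows that $W^\dagger W$ is a number $E$, and that $C_\pm=(W^\dagger\mp A)/E_c$ with $E_c=E-\|A\|^2>0$. Since $E_c=|\det C_\pm|^{-1}\ge D$, we also have $\|W^{-1}\|\le D^{-1/2}$.

Let $\bar C=\frac12(C_++C_-)$. The equations for the inverse give the following identities and bounds:

$$N_{3B}=-t_WW^{-1}\Sigma N_{BB},\qquad \|N_{3B}\|\le t_W\|\Sigma\|/D,$$

$$\bar C-N_{33}=W^{-1}\big(\|A\|^2/E_c+t_W\Sigma N_{B3}\big),\qquad \|\bar C-N_{33}\|\le(1+\tau)\eta^2D^{-1/2},\tag{14}$$

$$C_\pm-N_{3Z}=C_\pm\big(\pm AN_{3Z}+t_W\Sigma N_{BZ}\big),\qquad \|C_\pm-N_{3Z}\|\le(1+\tau)\eta D^{-1/2}.$$

The same bounds hold with the indices of $N$ reversed.

*Isospin decomposition.* The higgsino rows and columns of $G$ follow by block inversion. Equation (2) then gives $Q(G)=Q_1+Q_2+Q_3+Q_4-Q_5$, where

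$$Q_1=\tfrac12\|C_+-C_-\|_2^2+2\|\bar C-N_{33}\|_2^2,\qquad Q_2=\|N_{3B}\|_2^2+\|N_{B3}\|_2^2,$$

$$Q_3=\sum_\pm\Big(\|(C_\pm-N_{3Z})y_\pm^\dagger g_0\|_2^2+\|g_0y_\pm(C_\pm-N_{Z3})\|_2^2\Big),$$

$$Q_4=\tfrac12\sum_\pm\|g_0y_\pm(2C_\pm-N_{ZZ})y_\pm^\dagger g_0\|_2^2,\qquad Q_5=\tfrac12\sum_\pm\|g_0y_\pm N_{ZZ}y_\mp^\dagger g_0\|_2^2 .$$

These come from the following components:

- $Q_1$: the $j=1$ and $j=2$ parts of the wino block.
- $Q_2$: the wino–bino block.
- $Q_3$: the $j=\frac32$ part of the wino–higgsino block.
- $Q_4$ and $Q_5$: the $k=0$ and $k=\pm1$ parts of the $j=1$ higgsino block.

Each $Q_n$ is the sum of non-negative contributions from ${\rm Re}\,G$ and ${\rm Im}\,G$.

*Lower bound.* The bracket in eq. (3) is at least $-Q_5\ge-(1+\tau)^2\eta^2/D$. Integration gives the left side of eq. (13).

*Upper bound.* Drop $Q_5$. The difference $C_+-C_-=-2A/E_c$ belongs entirely to ${\rm Im}\,G$, so it has weight $\frac12$. Give all other terms weight 1.

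In $Q_4$, write

$$2C_\pm-N_{ZZ}=H+(C_\pm-N_{3Z})+t_WN_{B3},\qquad H=C_\pm-\tau N_{BB}.$$

The last two terms together have norm at most $(1+2\tau)\eta D^{-1/2}$. The diagonal entries of $G$ are $ip$ times numbers in $(0,1/D]$. So the diagonal entries of $H$ have modulus at most $p/D$, while $\|H\|\le(1+\tau)D^{-1/2}$. Therefore

$$\|y_\pm Hy_\pm^\dagger\|_2^2\le m_W^4\Big[\Big(1-\frac{s^2}2\Big)\frac t{D^2}+\frac{s^2}2\frac{(1+\tau)^2}D\Big].$$

Now use $\|y_\pm\|_2^2=m_W^2$, $\|g_0\|^2\le1/D$, and $\|O\|_2^2\le2\|O\|^2$ for $2\times2$ matrices. Integrate against $t\,dt$. The terms $t\eta^2/D^2$, $\eta^2/D$, $\eta^3/D$ and $\eta^4/D$ give $\frac13$, $\frac12$, $\frac\epsilon6$ and $\frac{\epsilon^2}{12}$, in units of $m_W^4/m^2$. In these units the contributions are bounded as follows.

| Term | Order $\epsilon^0$ | Order $\epsilon$ | Order $\epsilon^2$ |
|---|---|---|---|
| $Q_1$ | $\frac23c^2$ | 0 | $\frac13(1+\tau)^2$ |
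| $Q_2$ | $\frac43\tau c^2+2\tau s^2$ | 0 | 0 |
| $Q_3$ | 0 | $\frac23(1+\tau)^2$ | 0 |
| $Q_4$ | $\frac13-\frac16s^2+\frac14s^2(1+\tau)^2$ | $\frac13(1+\tau)(1+2\tau)$ | $\frac1{12}(1+2\tau)^2$ |

For $\tau\le\frac13$, the three columns sum to at most $1+\frac43\tau$, 2 and 1. ∎

### 9. *The same holds for $S$ and $U$.*

**Theorem 5.** *With $\sigma=2m_W^2+m_Z^2$, the charginos and neutralinos satisfy*

$$-\frac{\sigma}{6\pi m^2}\le S\le\frac{7\sigma}{20\pi m^2},\qquad |U|\le\frac{11\sigma}{60\pi m^2}+\frac{8m_W^2m_Z^2}{9\pi m^4}.\tag{15}$$

*Proof.* The mixing part of $\mathcal M$ is an isodoublet with squared Hilbert–Schmidt norm $4\sigma$. Hence $\|[I_1,\mathcal M]\|_2^2=\|[I_3,\mathcal M]\|_2^2=\sigma$. By eq. (6), each sum $\sum_{ij}|(I_a)_{ij}|^2\chi_{ij}$ lies between 0 and $11\sigma/20m^2$.

The operator $I_3Y$ equals $\frac14$ on the four charged higgsino states and $-\frac14$ on the four neutral ones. Choose these states to diagonalize $\mu\sigma_1$. In them $\mathcal M$ has mean $\pm\mu$, and the variances sum to $2\sigma$. Equation (7) gives $|{\rm Tr}(I_3Y\ln\mathcal M^2)|\le\sigma/2m^2$, which proves the bounds on $S$.

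For $U$, eq. (14) gives

$$\big|{\rm Tr}[(I_1^2-I_3^2)\ln\mathcal M^2]\big|=\Big|\int_0^\infty\frac{dt}p\,{\rm Im}\,{\rm Tr}(N_{33}-\bar C)\Big|\le\frac{8m_W^2m_Z^2}{3m^4}.$$

∎

At the mass singled out in ref. [1], $m\ge150$ GeV, Theorems 4 and 5 read

$$-0.06\le S\le0.11,\qquad-0.05\le T\le0.11,\qquad|U|\le0.09 .$$

The upper bounds on $S$ and $T$ cannot be improved by much. Evaluate eqs. (6a) and (6b) of ref. [6] at $M_2=\mu$, with the bino decoupled.

- For $\tan\beta\to\infty$, they give $\frac34$ where eq. (13) has the leading coefficient $1+\frac43\tau\simeq1.38$.
- For $\tan\beta=1$, they give $3\pi m^2S=2.15\,m_W^2$ where eq. (15) has $3.45\,m_W^2$.

### 10. *The superpartners decouple uniformly.*

Since $\Delta$ contains no soft parameter, Theorems 1, 3, 4 and 5 combine to give the main result.

**Theorem 6.** *Suppose that the electroweak vacuum of the MSSM is a global minimum of the tree-level potential, and that every superpartner has mass at least $m\ge v$. Then the one-loop superpartner contributions obey*

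$$|S|,\ |T|,\ |U|\le C_0\,\frac{v^2}{m^2},$$

*where $C_0$ depends only on the gauge and Yukawa couplings. It is independent of $\mu$ and of every soft mass, trilinear coupling, flavor angle and phase in the soft terms.*

The terms beyond $S$, $T$ and $U$ are also controlled. For $0\le q^2<4m^2$, the dispersive form of eq. (1) is

$$\Pi_{AB}(q^2)-\Pi_{AB}(0)-q^2\Pi_{AB}'(0)=-\frac{q^4}{48\pi^2}\sum_{ij}A_{ij}B_{ji}\int\frac{\varrho_{ij}(s)\,ds}{s(s-q^2)},$$

where each integral starts at threshold. With $u_\pm=(m_i\pm m_j)^2/s$, the spectral densities for scalars and for fermions are

$$\varrho=[(1-u_+)(1-u_-)]^{3/2},\qquad \varrho=(1-u_+)^{1/2}(1-u_-)^{3/2}\big(1+\tfrac12u_+\big).$$

Both are at most $(1-4m^2/s)^{1/2}(1+2m^2/s)$. By the Cauchy–Schwarz inequality, the remainder is therefore bounded in modulus by

$$\frac{q^4\,({\rm Tr}A^2\,{\rm Tr}B^2)^{1/2}}{240\pi^2\,(m^2-q^2/4)} .$$

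## 3. The Second List: Challenges That Remain

### 1. *The remaining constants are not optimal.*

Sharpness has been proved only for $\Delta\rho$, in a single generation with $x_d=0$. For general flavor mixing, the constant obtained from Theorems 1 and 3 is far larger than that of eq. (12). The chargino and neutralino bound on $U$ falls as $m^{-2}$, although $U$ first arises at dimension eight.

### 2. *The vacuum may be metastable.*

Theorem 3 assumes absolute stability at tree level. It does not cover long-lived false vacua, or the loop corrections that raise the Higgs mass to 125 GeV. Theorems 1 and 2 make no such assumption, so any limit on $x_f$ derived from a lifetime calculation can be inserted in them directly.

### 3. *Not every correction is a one-loop superpartner self-energy.*

Vertex, box and two-loop diagrams have not been bounded. Neither have loops of the heavy Higgs bosons, which at this order depend only on $m_A$ and $\tan\beta$.

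## 4. Conclusions

The observation that heavy superpartners give small oblique corrections has been turned into a set of inequalities that cover the whole parameter space. For charginos and neutralinos, a lower limit on the masses suffices. For sfermions it does not, and tree-level vacuum stability supplies the missing condition. In the top squark sector, where the large Yukawa coupling enhances the effect, the optimal bound is known in closed form.

Read in reverse, these inequalities turn an oblique correction attributed to superpartners into an upper limit on the mass of one of them, without a scan over parameters.
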